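# Global and Superlinear Convergence of SR1 without Assuming Bounded Hessian Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper analyzes the symmetric rank-one (SR1) trust-region method with the standard skipping rule. Its classical theory assumes that the Hessian estimators stay bounded and that no update is skipped. We prove global convergence without either assumption. For every objective that is bounded below and has a Lipschitz gradient, $\min_{j\le k}\|\nabla f(x_j)\|^2=\mathcal O(1/\ln k)$. A matching construction shows that the worst-case complexity is $\exp(\Theta(\varepsilon^{-2}))$ in every fixed dimension $n\ge2$, and that the gradients need not tend to zero. At a nondegenerate minimizer, the iterates converge linearly and the estimators converge, however many updates are skipped. If only finitely many are skipped, convergence is Q-superlinear and $(n+1)$-step quadratic, whereas the classical result is $(n+1)$-step superlinear. Finally, SR1 with unit steps converges locally, and it does so Q-superlinearly unless it eventually skips every update.

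## 1 Introduction

We study the problem

$$\min_{x\in\mathbb R^n}f(x),\tag{1}$$

where $f$ is smooth and possibly nonconvex. The symmetric rank-one (SR1) update is a standard quasi-Newton formula for (1). Its Hessian estimators may be indefinite, so it is usually combined with a trust region. Its denominator may vanish, so the update is skipped when an angle test fails.

The theory of BFGS rests on two tools. Bounded deterioration [1] and the Dennis–Moré condition [5] give local superlinear convergence. The trace–log-determinant potential of Byrd and Nocedal [3] gives global convergence, and it also underlies the recent explicit rates [9, 16]. Yu, Gao and Luo [19] used this potential to analyze BFGS without line search. They split the iterations into two classes, control one class by telescoping the square root of the function value gap, and use the resulting linear rate to sum the errors in the potential.

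Neither tool has been available for SR1. Conn, Gould and Toint [4] proved convergence of the estimators when the steps are uniformly linearly independent. Khalfan, Byrd and Schnabel [11] removed this condition for a line search method with bounded positive definite estimators, and obtained $(n+1)$-step superlinear and $2n$-step quadratic convergence. Byrd, Khalfan and Schnabel [2] proved $(n+1)$-step superlinear convergence of the trust-region method, assuming bounded estimators and no skipped update. Kelley and Sachs [10] obtained local convergence under additional conditions. Nocedal and Wright [13, Section 6.4] point out that SR1 has no counterpart of the global and local superlinear theorems for BFGS. The explicit rates of Ye et al. [18] and Wang, Fadili and Ochs [17] concern modified methods, in which a correction keeps the estimator above the Hessian.

General trust-region theory does not fill this gap. Powell [15] proved convergence when the estimators grow at most linearly. Diouane, Habiboullah and Orban [7] showed that the complexity is then exponential for freely chosen estimators, and noted that it is unknown whether quasi-Newton updates attain linear growth. For SR1 with the standard test, the available estimate grows exponentially with the number of updates, and linear growth is obtained by changing the test [6, Appendix A].

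In this paper, we settle the global convergence of the unmodified method by constructing potentials for indefinite estimators, and, as in [19], we pass from a linear rate to a superlinear one. We shift the determinant by an imaginary multiple of the identity, and integrate its logarithm over the shift to obtain a Schatten quasi-norm potential. A second potential shows that SR1 satisfies a cumulative form of bounded deterioration. Square-root telescoping then bounds the estimators. Table 1 lists the results.

| Method | Setting | Guarantee | Condition on skipping |
|---|---|---|---|
| Trust region | Nonconvex (Theorems 1, 2) | Complexity $\exp(\Theta(\varepsilon^{-2}))$ | None |
| Trust region | Nondegenerate minimizer (Theorem 3) | Linear rate, convergent estimators | None |
| Trust region | Nondegenerate minimizer (Theorem 4) | Q-superlinear | Infinitely many updates; finitely many skips that also shrink the radius |
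| Unit step | Local (Theorem 5) | Q-linear | None |
| Unit step | Local (Theorem 5) | Q-superlinear | Infinitely many updates |
| Both | Theorems 4, 5 | $(n+1)$-step quadratic, R-order at least $\omega_n$ | Finitely many skips |

*Table 1. Summary of the results. Here $\omega_n>1$ solves $\omega^n(\omega-1)=1$.*

## 2 Preliminaries

This section states the assumptions and the two algorithms.

### 2.1 Notations and Assumptions

The symbol $\|\cdot\|$ stands for the Euclidean and spectral norms, and $\mathrm i$ is the imaginary unit. The singular values of a symmetric matrix $A$ are listed in increasing order, $a_1(A)\le\dots\le a_n(A)$.

**Assumption 1.** The function $f$ is bounded below and its gradient is $L$-Lipschitz.

**Assumption 2.** The function $f$ is $C^2$ and has a stationary point $x_*$, with $G_*:=\nabla^2f(x_*)$. There are $\mu,L_2>0$ and a convex neighborhood $\Omega$ of $x_*$ such that $\nabla^2f\succeq\mu I$ on $\Omega$ and $\|\nabla^2f(x)-G_*\|\le L_2\|x-x_*\|$ for all $x$.

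Under Assumption 1, the last inequality holds globally, with a larger $L_2$, as soon as it holds near $x_*$.

### 2.2 SR1 Methods

Given an iterate $x_k$, a symmetric estimator $B_k$ and a trial step $s_k\neq0$, put

$$g_k=\nabla f(x_k),\quad y_k=\nabla f(x_k+s_k)-g_k,\quad r_k=y_k-B_ks_k,\quad e_k=\frac{\|r_k\|}{\|s_k\|}.$$

Fix $c\in(0,1/2]$; a usual value is $10^{-8}$. Let $\mathcal U$ be the set of iterations that pass the test

$$|r_k^\top s_k|\ge c\|r_k\|\|s_k\|.\tag{2}$$

The other iterations are called *skipped*. The update is

$$B_{k+1}=\begin{cases}B_k+\dfrac{r_kr_k^\top}{r_k^\top s_k},&k\in\mathcal U\text{ and }r_k\ne0,\\ B_k,&\text{otherwise}.\end{cases}\tag{3}$$

**Algorithm 1** (SR1 trust-region method [13, Algorithm 6.2]). Choose $x_0$, a symmetric $B_0$, $\Delta_0>0$ and $\eta\in(0,0.1)$. For $k=0,1,\dots$:

1. Let $s_k$ minimize $g_k^\top s+\frac12s^\top B_ks$ over $\|s\|\le\Delta_k$, and let $-P_k$ be the minimum value.
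2. Set $\rho_k=(f(x_k)-f(x_k+s_k))/P_k$.
3. Set $x_{k+1}=x_k+s_k$ if $\rho_k>\eta$, and $x_{k+1}=x_k$ otherwise.
4. Set $\Delta_{k+1}=2\Delta_k$ if $\rho_k>0.75$ and $\|s_k\|>0.8\Delta_k$ (an *expansion*). Set $\Delta_{k+1}=\Delta_k/2$ if $\rho_k<0.1$ (a *contraction*). Otherwise keep the radius.
5. Apply (3), whether or not the step was accepted.

**Algorithm 2** (SR1 with unit steps). For $k=0,1,\dots$, set $s_k=-B_k^{-1}g_k$ and $x_{k+1}=x_k+s_k$, and apply (3).

We assume throughout that $g_k\ne0$ for all $k$, since otherwise the method has found a stationary point. We write $\mathcal C$ for the set of contractions and $\mathcal S$ for its complement. Every step in $\mathcal S$ is accepted.

We use the standard properties of the subproblem [13, Theorem 4.1 and Lemma 4.3]. There is $\lambda_k\ge0$ with

$$(B_k+\lambda_kI)s_k=-g_k,\qquad B_k+\lambda_kI\succeq0,\qquad\lambda_k(\Delta_k-\|s_k\|)=0.\tag{4}$$

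The solution is unique if $B_k+\lambda_kI\succ0$. Moreover,

$$P_k=\tfrac12s_k^\top B_ks_k+\lambda_k\|s_k\|^2\ge\tfrac12\|g_k\|\min\{\Delta_k,\|g_k\|/\|B_k\|\}.\tag{5}$$

## 3 The Potential Functions for SR1

Define the constants

$$\theta=\frac{c^2}3,\qquad K=\theta^{-n},\qquad p=\min\Big\{\frac14,\frac{\ln(4/3)}{\ln(1/c)}\Big\}.$$

For a symmetric matrix $A$ and $\tau>0$, define

$$W(A)=\sum_{j=1}^n\theta^{j-1}a_j(A),\qquad\Phi(A)=\sum_{j=1}^na_j(A)^p,\qquad\Psi_\tau(A)=|\det(A+\mathrm i\tau I)|.$$

Note that $\Psi_\tau(A)=\prod_j(a_j(A)^2+\tau^2)^{1/2}$ increases with $\tau$ and is at least $\tau^n$. The next result does not depend on how the pairs $(s_k,y_k)$ are produced.

**Proposition 1.** *Let $B_k$ follow (3) and let $G$ be any symmetric matrix. Put $E_k=B_k-G$ and $\sigma_k=\|y_k-Gs_k\|/\|s_k\|$. Then*

$$\|E_k\|\le K\Big(\|E_0\|+\sum_{j<k}\sigma_j\Big)\quad\text{for all }k,\tag{6}$$

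$$\sum_{k\in\mathcal U}e_k^p\le2\Phi(E_0)+8\sum_{k\in\mathcal U}\sigma_k^p.\tag{7}$$

*Furthermore, for all $k\in\mathcal U$ and all positive $\tau\ge\sigma_k$,*

$$e_k\Psi_\tau(E_{k+1})\le\frac{4\tau}c\Psi_\tau(E_k).\tag{8}$$

The proof needs a lemma on the error-free update. This update is Wedderburn's rank reduction, whose effect on the rank is used for SR1 in [18].

**Lemma 1.** *Let $A$ be symmetric, $\|u\|=1$, $e=\|Au\|>0$ and $|u^\top Au|\ge ce$. Then $A_+=A-Auu^\top A/(u^\top Au)$ satisfies*

$$W(A_+)\le W(A)\qquad\text{and}\qquad\Phi(A_+)\le\Phi(A)-\tfrac12e^p.$$

*Proof.* See Appendix A. ∎

*Proof of Proposition 1.* Consider $k\in\mathcal U$ with $r_k\ne0$. The other iterations leave $E_k$ unchanged and contribute nothing to the left sides of (7) and (8). Scaling $(s_k,y_k)$, we may assume that $u=s_k$ is a unit vector. Put $z=y_k-Gu$, so that $\|z\|=\sigma_k$.

There is a symmetric $D$ of rank at most two with $Du=z$ and $\|D\|=\sigma_k$. If $z$ is parallel to $u$, take $D=(u^\top z)uu^\top$. Otherwise take $\sigma_k$ times the reflection of the plane $\operatorname{span}\{u,z\}$ that maps $u$ to $z/\sigma_k$, extended by zero.

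The matrix $A=E_k-D$ has $Au=-r_k$. Hence Lemma 1 applies with $e=e_k$, and $E_{k+1}=A_++D$.

Singular values are 1-Lipschitz in the spectral norm, so

$$W(E_{k+1})\le W(E_k)+\frac{2\sigma_k}{1-\theta}.$$

We sum this inequality and use $\theta^{n-1}\|E\|\le W(E)\le\|E\|/(1-\theta)$ and $2\theta\le1-\theta$. This gives (6).

For $0<p\le1$, the function $\Phi$ satisfies $\Phi(X+Y)\le\Phi(X)+\Phi(Y)$ [12]. Since $\Phi(D)\le2\sigma_k^p$, we get

$$\Phi(E_{k+1})\le\Phi(E_k)-\tfrac12e_k^p+4\sigma_k^p,$$

and summation gives (7).

For (8), put $T=E_k+\mathrm i\tau I$ and $w=z+\mathrm i\tau u$. Then $T^\top=T$ and $r_k=w-Tu$, with transposes taken without conjugation. The determinant formula for a rank-one change yields

$$\frac{\det(E_{k+1}+\mathrm i\tau I)}{\det T}=\frac{r_k^\top(u+T^{-1}r_k)}{r_k^\top u}=\frac{w^\top T^{-1}w-u^\top w}{r_k^\top u}.$$

Since $\|w\|^2\le2\tau^2$ and $\|T^{-1}\|\le1/\tau$, the numerator has modulus at most $4\tau$. The denominator has modulus at least $ce_k$. ∎

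**Remark 1.** Take $A=\operatorname{diag}(1,-1)$ and $u^\top Au=c$. Then $A_+$ has eigenvalues $0$ and $-1/c$. For $c<1/2$, every unitarily invariant norm therefore increases, which obstructs the argument of [1]. The example also shows that $\Phi$ can be monotone only if $p\le\ln2/\ln(1/c)$.

## 4 The Phase of Global Convergence

This section proves global convergence of Algorithm 1 and shows that the resulting bound is sharp.

### 4.1 The Two Classes of Iterations

Iterations in $\mathcal S$ decrease $f$, and contractions can be charged to earlier iterations in $\mathcal S$. The following proposition is a version of Powell's argument [15].

**Proposition 2.** *Under Assumption 1, let $\gamma_k$ be nonincreasing with $0<\gamma_k\le\|g_k\|$. Let $M_k$ be nondecreasing with $M_k\ge L+\|B_k\|$ and $M_0\ge\gamma_0/(4\Delta_0)$. Put $w_k=\gamma_k/(4M_k)$. Then Algorithm 1 satisfies $\Delta_k\ge w_k$ for all $k$, and*

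$$f(x_k)-f(x_{k+1})\ge\gamma_kw_k/20\quad\text{for }k\in\mathcal S.\tag{9}$$

*Furthermore, every positive nonincreasing sequence $\xi_k$ satisfies*

$$\sum_{k\ge0}\xi_kw_k\le2\xi_0\Delta_0+2\sum_{k\in\mathcal S}\xi_kw_k.\tag{10}$$

The charging is described by the next lemma.

**Lemma 2.** *There are a subset $\mathcal C_0\subseteq\mathcal C$ and an injective map $k\mapsto k'$ from $\mathcal C\setminus\mathcal C_0$ to the expansions such that $k'<k$ and $\Delta_k=2\Delta_{k'}$. The radii $\Delta_k$ with $k\in\mathcal C_0$ are distinct elements of $\{\Delta_0,\Delta_0/2,\Delta_0/4,\dots\}$.*

*Proof.* The sequence $\log_2(\Delta_k/\Delta_0)$ starts at $0$ and has increments in $\{-1,0,1\}$. Its crossings of an edge $\{m-1,m\}$ alternate in direction. Match each downward crossing with the preceding upward crossing of the same edge. A downward crossing is unmatched only if it is the first crossing of an edge with $m\le0$. ∎

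*Proof of Proposition 2.* Suppose $\Delta_k\le2w_k$. Then (5) gives $P_k\ge\|g_k\|\Delta_k/2$. The actual and predicted decreases differ by at most $M_k\Delta_k^2/2$, so

$$|1-\rho_k|\le M_k\Delta_k/\|g_k\|\le1/2.$$

A contraction therefore requires $\Delta_k>2w_k$. Since $w_k$ is nonincreasing and $\Delta_0\ge w_0$, induction gives $\Delta_k\ge w_k$. Now (5) gives $P_k\ge\gamma_kw_k/2$, which proves (9).

In (10), the terms with $k\in\mathcal C_0$ are at most $\xi_0\Delta_k$ and sum to at most $2\xi_0\Delta_0$. Every other contraction has $\xi_kw_k\le\xi_{k'}w_{k'}$ with $k'\in\mathcal S$. ∎

### 4.2 The Global Convergence Rate

**Theorem 1.** *Under Assumption 1, let $\gamma_k=\min_{j\le k}\|g_j\|$ and*

$$M=\max\Big\{K(\|B_0\|+L),\frac{\|g_0\|}{4\Delta_0}\Big\},\qquad D_1=8M\big(\|g_0\|\Delta_0+20(f(x_0)-\inf f)\big).$$

*Then Algorithm 1 satisfies*

$$\sum_{k\ge0}\frac{\gamma_k^2}{k+1}\le D_1.\tag{11}$$

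*In particular, $\gamma_k^2\le D_1/\ln(k+2)$ and $\liminf_k\|g_k\|=0$.*

*Proof.* With $G=0$ we have $\sigma_k\le L$, so (6) gives $L+\|B_k\|\le M(k+1)$. Apply Proposition 2 with $M_k=M(k+1)$ and $\xi_k=\gamma_k$. By (9) and (10),

$$\sum_{k\ge0}\frac{\gamma_k^2}{4M(k+1)}\le2\|g_0\|\Delta_0+40(f(x_0)-\inf f).$$

This is (11). The remaining claims follow because $\gamma_k$ is nonincreasing. ∎

**Remark 2.** The proof uses only the inequality in (5). Theorem 1 therefore also covers inexact subproblem solvers that achieve the Cauchy decrease.

### 4.3 The Matching Lower Bound

Every gradient profile allowed by (11) occurs, up to constants.

**Theorem 2.** *Let $n\ge2$, and let $\varepsilon_j\in(0,1]$ satisfy $\sum_{j\ge0}\varepsilon_j^2/(j+1)\le1$. There is $f\in C^\infty(\mathbb R^n)$ on which Algorithm 1, started from $x_0=0$, $\Delta_0=4$ and $B_0=\operatorname{diag}(50/c,0,\dots,0)$, satisfies*

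$$\varepsilon_j\le\|g_k\|\le2\varepsilon_j\quad\text{and}\quad\|B_k\|\ge k/5\qquad\text{for }5j\le k<5j+5.$$

*The function $f$ and each of its derivatives are bounded by constants that do not depend on the sequence $(\varepsilon_j)$.*

*Proof.* See Appendix B. ∎

**Remark 3.** For small $\varepsilon$, take $\varepsilon_j=\varepsilon$ for $j<J=\lfloor\exp(\varepsilon^{-2}/2-1)\rfloor$, followed by sufficiently small terms. Then $\|g_k\|\ge\varepsilon$ for all $k<5J$. Together with Theorem 1, this shows that the worst-case complexity is $\exp(\Theta(\varepsilon^{-2}))$ for fixed $n\ge2$ and $c$, even if the Hessian is Lipschitz.

Taking $\varepsilon_j=1/2$ at the powers of two, and sufficiently small terms elsewhere, gives $\limsup_k\|g_k\|\ge1/2$. Thus the lower limit in Theorem 1 cannot be replaced by a limit. Theorem 2 also shows that SR1 attains the linear growth discussed in [7].

## 5 The Phase of Linear Convergence

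We now show that the estimators are bounded near a nondegenerate minimizer. Powell [14] obtained this conclusion for estimators bounded by an affine function of the total step length. Estimate (6) supplies a bound of this kind for SR1, and the square-root telescoping of [19] makes the conclusion explicit.

From now on, Proposition 1 is used with $G=G_*$. We write

$$d_k=\|x_k-x_*\|,\qquad\delta_k=f(x_k)-f(x_*),\qquad\gamma_k=\sqrt{2\mu\delta_k},$$

and define

$$M_0=\max\Big\{2L+K(\|B_0-G_*\|+2L_2\Delta_0),\frac{\gamma_0}{4\Delta_0}\Big\},\qquad\bar M=M_0\exp\Big(\frac{64KL_2}\mu\Big(\Delta_0+\frac{20\gamma_0}\mu\Big)\Big).$$

**Theorem 3.** *Under Assumptions 1 and 2, suppose that the iterates of Algorithm 1 lie in $\Omega$. Then $\|B_k\|\le\bar M$ for all $k$, and*

$$\frac{\delta_k}{\delta_0}\le\Big(1-\frac\mu{40\bar M}\Big)^{k/3}\qquad\text{for all }k\ge6\log_2\frac{4\bar M\Delta_0}{\gamma_0}.\tag{12}$$

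*Furthermore, $s_k\to0$, $\sum_{k\in\mathcal U}e_k^p<\infty$, and $B_k$ converges to a matrix $B_\infty$.*

*Proof.* Strong convexity on $\Omega$ gives $\mu d_k\le\gamma_k\le\|g_k\|$. With $\ell_k=d_k+\|s_k\|$, Assumption 2 gives $\sigma_k\le L_2\ell_k$.

For $k\in\mathcal S$, we have $\|s_k\|\le d_k+d_{k+1}\le2\gamma_k/\mu$. For $k\in\mathcal C\setminus\mathcal C_0$, Lemma 2 gives

$$\|s_k\|\le2\Delta_{k'}\le2.5\|s_{k'}\|\le5\gamma_{k'}/\mu.$$

The steps in $\mathcal C_0$ are bounded by distinct numbers $2^{-m}\Delta_0$. Hence, for every $q\in(0,1]$,

$$\sum_{j<k}\ell_j^q\le\frac{\Delta_0^q}{1-2^{-q}}+8\sum_{j<k}\Big(\frac{\gamma_j}\mu\Big)^q.\tag{13}$$

Combining (6), (13) with $q=1$, and $\|G_*\|\le L$, we obtain

$$L+\|B_k\|\le M_k:=M_0+\frac{8KL_2}\mu\sum_{j<k}\gamma_j.$$

Apply Proposition 2 with these $\gamma_k$ and $M_k$. For $k\in\mathcal S$, inequality (9) reads $\gamma_k^2-\gamma_{k+1}^2\ge\mu\gamma_kw_k/10$, and therefore

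$$\gamma_k-\gamma_{k+1}\ge\mu w_k/20.$$

Telescoping and (10) with $\xi_k=1$ yield $\sum_kw_k\le2\Delta_0+40\gamma_0/\mu$. Since

$$M_{k+1}=M_k\Big(1+\frac{32KL_2}\mu w_k\Big),$$

we conclude that $M_k\le\bar M$ for all $k$.

It follows that $\Delta_k\ge w_k\ge\gamma_k/(4\bar M)$. By (9), $\delta_{k+1}\le(1-\mu/(40\bar M))\delta_k$ for $k\in\mathcal S$. If at least $k/3$ of the first $k$ iterations lie in $\mathcal S$, this gives (12). Otherwise $\Delta_k\le2^{-k/3}\Delta_0$, and for the stated range of $k$,

$$\frac{\delta_k}{\delta_0}=\frac{\gamma_k^2}{\gamma_0^2}\le\Big(\frac{4\bar M\Delta_0}{\gamma_0}\Big)^22^{-2k/3}\le2^{-k/3}.$$

This again implies (12).

By (12) and (13) with $q=p$, we have $\sum_k\ell_k^p<\infty$. Hence $s_k\to0$, and (7) gives $\sum_{k\in\mathcal U}e_k^p<\infty$. Finally, $\|B_{k+1}-B_k\|$ is at most $e_k/c$ on $\mathcal U$ and is zero elsewhere, so it is summable. ∎

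**Remark 4.** If $f$ is strongly convex, we may take $\Omega=\mathbb R^n$, and Theorem 3 holds for all $x_0$, $B_0$ and $\Delta_0$. In general it applies, after finitely many iterations are discarded, whenever $x_k\to x_*$.

Convergence to $x_*$ is automatic if the initial sublevel set is bounded and $x_*$ is its only stationary point. In that case $x_*$ is the unique global minimizer, and Theorem 1 gives a subsequence tending to it. Since $f(x_k)$ is monotone, every limit point is a global minimizer.

## 6 The Phase of Local Superlinear Convergence

We first analyze sequences of unit steps, and then apply the result to both algorithms.

### 6.1 The Rates for Unit Steps

Estimate (7) controls $e_k$ only on $\mathcal U$. To handle the skipped iterations, we show that a residual that is not small at a late iteration never becomes small again. This is a dominance argument of Poincaré–Perron type.

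**Proposition 3.** *Under Assumption 2, let $B_k$ follow (3). Suppose that $x_k\to x_*$ R-linearly, and that $B_ks_k=-g_k$ and $x_{k+1}=x_k+s_k$ for all large $k$.*

*(a) If $\mathcal U$ is infinite, then $d_{k+1}/d_k\to0$.*

*(b) If only finitely many iterations are skipped, then $d_{k+n+1}=\mathcal O(d_k^2)$. Moreover, $d_k=\mathcal O(\exp(-\omega_n^{k-m}))$ for some $m$, where $\omega_n>1$ solves $\omega^n(\omega-1)=1$.*

*Proof.* The errors $\sigma_k$ decay geometrically. By (7), $\sum_{k\in\mathcal U}e_k^p<\infty$, so $B_k$ converges. Write its limit as $G_*+E$. For large $k$ we have $r_k=g_{k+1}=-B_{k+1}s_{k+1}$. Therefore

$$r_k=-Es_k+o(\|s_k\|),\qquad r_k=-(G_*+E)s_{k+1}+o(\|s_{k+1}\|).\tag{14}$$

(a) Let $Q$ be the orthogonal projector onto $\ker E$. Since $QE=0$, (14) gives

$$\|QG_*s_{k+1}\|=o(\|s_k\|+\|s_{k+1}\|).\tag{15}$$

If $Es=0$ and $QG_*s=0$, then $s^\top G_*s=s^\top QG_*s=0$, so $s=0$. Hence there is $\nu>0$ with

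$$\|Es\|+\|QG_*s\|\ge\nu\|s\|\quad\text{for all }s.\tag{16}$$

Fix $\epsilon\in(0,\nu/2)$. If $k$ is large and $e_k\ge\epsilon$, then

$$\epsilon\|s_k\|\le\|r_k\|\le\|B_{k+1}\|\|s_{k+1}\|.$$

Along such indices, the right side of (15) is $o(\|s_{k+1}\|)$. Then (14) and (16) give $e_{k+1}\ge\nu-o(1)$.

Consequently, beyond some index, $e_k\ge\epsilon$ implies $e_{k+1}\ge\epsilon$. Since $e_k\to0$ along the infinite set $\mathcal U$, we must have $e_k<\epsilon$ beyond that index. Thus $e_k\to0$.

For large $k$, we have $\mu d_{k+1}\le\|g_{k+1}\|\le e_k(d_k+d_{k+1})$. It follows that

$$d_{k+1}\le\frac{2e_k}\mu d_k,\tag{17}$$

which proves (a).

(b) Take $m$ so large that every $j\ge m$ is a unit step in $\mathcal U$ satisfying (17) and $d_{j+1}\le d_j$. Then $\sigma_j\le L_2d_j$ for $j\ge m$.

Fix $k\ge m$ and put $\tau_j=L_2d_{\min\{j,k\}}$. These shifts are nonincreasing and satisfy $\tau_j\ge\sigma_j$. By (8),

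$$e_j\Psi_{\tau_{j+1}}(E_{j+1})\le\frac{4\tau_j}c\Psi_{\tau_j}(E_j).$$

Multiply these inequalities for $j=m,\dots,k+n$. The final potential is at least $\tau_k^n$, which cancels the last $n$ shifts. Hence

$$\prod_{j=m}^{k+n}e_j\le\Psi_{\tau_m}(E_m)\Big(\frac4c\Big)^{k+n+1-m}\prod_{j=m}^kL_2d_j.$$

The factor $\Psi_{\tau_m}(E_m)$ is bounded in $m$. By (17), there is a constant $C$, independent of $m$ and $k$, such that

$$d_{k+n+1}\le d_m\prod_{j=m}^k(Cd_j).\tag{18}$$

The case $k=m$ is the $(n+1)$-step quadratic rate.

For the R-order, put $b_j=-\ln(Cd_{m+j})$ and enlarge $m$ until $b_0\ge\omega_n^n$. Then $b_j\ge\omega_n^j$ for $j\le n$. By (18) and induction,

$$b_{j+n+1}\ge b_0+\sum_{l=0}^jb_l\ge\omega_n^n+\frac{\omega_n^{j+1}-1}{\omega_n-1}=\omega_n^{j+n+1}.$$

This completes the proof. ∎

**Remark 5.** Griewank, Schlenkrich and Walther [8] obtained the order $\omega_n$ without a linear independence assumption for a different, two-sided rank-one update. For $n=1$, SR1 is the secant method and $\omega_1$ is the golden ratio.

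### 6.2 The Trust-Region Method

**Theorem 4.** *Under the assumptions of Theorem 3, suppose that only finitely many contractions are skipped. Then Algorithm 1 eventually accepts every step, with $B_ks_k=-g_k$ and $B_k\succeq0$, and statements (a) and (b) of Proposition 3 hold. The condition on contractions is automatic if $\|B_\infty-G_*\|<2\mu/(5c)$.*

*Proof.* By Theorem 3, $\ell_k\to0$. Taylor's formula gives

$$f(x_k)-f(x_k+s_k)=P_k+\tfrac12s_k^\top E_ks_k+o(\|s_k\|^2).$$

At a contraction, this identity and (5) imply

$$-s_k^\top E_ks_k+o(\|s_k\|^2)>1.8P_k\ge0.9\,(s_k^\top G_*s_k+s_k^\top E_ks_k).$$

We have $r_k^\top s_k=-s_k^\top E_ks_k+o(\|s_k\|^2)$ and $0.9/1.9>2/5$. Hence every sufficiently late contraction satisfies

$$r_k^\top s_k\ge\tfrac25\mu\|s_k\|^2.\tag{19}$$

In particular, $e_k\ge2\mu/5$ at such a contraction. Since $\sum_{k\in\mathcal U}e_k^p<\infty$, the set $\mathcal C\cap\mathcal U$ is finite.

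By hypothesis, $\mathcal C$ is then finite. So all late steps are accepted and $\inf_k\Delta_k>0$. As $s_k\to0$, (4) gives $\lambda_k=0$ for large $k$, and Proposition 3 applies.

Finally, if a late contraction is skipped, then (19) and the failure of (2) give $e_k>2\mu/(5c)$. Since $e_k\le\|E_k\|+\sigma_k$, this can happen infinitely often only if $\|B_\infty-G_*\|\ge2\mu/(5c)$. ∎

When no update is skipped, as assumed in [2] and [13, Theorem 6.7], Theorem 4 removes the boundedness hypothesis. It also strengthens the $(n+1)$-step superlinear rate to a one-step superlinear rate and an $(n+1)$-step quadratic rate.

### 6.3 The Method without Line Search or Trust Region

**Theorem 5.** *Under Assumption 2, suppose that*

$$\|B_0-G_*\|\le\frac\mu{10K}\qquad\text{and}\qquad d_0\le\frac\mu{20KL_2}.$$

*Then Algorithm 2 satisfies $B_k\succeq\frac45\mu I$ and $d_{k+1}\le d_k/2$ for all $k$, and statements (a) and (b) of Proposition 3 hold. In particular, the convergence is Q-superlinear unless all but finitely many iterations are skipped.*

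*Proof.* Suppose that $d_{j+1}\le d_j/2$ for all $j<k$. Then $\sum_{j<k}\sigma_j\le2L_2d_0$, and (6) gives $\|E_k\|\le\mu/5$. Hence $B_k\succeq\frac45\mu I$. Moreover,

$$B_k(x_{k+1}-x_*)=E_k(x_k-x_*)-\big(g_k-G_*(x_k-x_*)\big).$$

The right side has norm at most $(\mu/5+L_2d_k/2)d_k\le2\mu d_k/5$. Thus $d_{k+1}\le d_k/2$, which closes the induction. Proposition 3 now applies. ∎

**Remark 6.** The exceptional case occurs. Let $f(x)=\frac12\|x\|^2$ on $\mathbb R^2$ and $t\in(0,1)$. Take $B_0^{-1}=\operatorname{diag}(1-t,1+t)$ and any nonzero multiple $x_0$ of $(\sqrt{1+t},\sqrt{1-t})$. Then

$$r_k=x_{k+1}=\operatorname{diag}(t,-t)x_k\qquad\text{and}\qquad r_k^\top s_k=0\quad\text{for all }k.$$

Every update is skipped and $d_{k+1}=td_k$, although $t$ and $x_0$ may be arbitrarily small. Algorithm 1 with $\Delta_0>\|s_0\|$ produces the same iterates, with $\rho_k=1$. Hence neither algorithm is superlinearly convergent without some condition on skipping.

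## 7 Conclusion

We have proved that the standard SR1 trust-region method converges globally with no assumption on its estimators or on skipped updates, and we have determined its worst-case complexity. At a nondegenerate minimizer, boundedness of the estimators is a consequence of the algorithm, and the classical multistep rate improves to a one-step superlinear rate.

Two limitations remain. The constant $K$ is exponential in $n$, so the explicit bounds in Theorems 1, 3 and 5 are very conservative. We also do not know whether the condition on skipped contractions in Theorem 4 can be removed when $\|B_\infty-G_*\|\ge2\mu/(5c)$.

## Appendix A Proofs in Section 3

We prove the two inequalities of Lemma 1. Write $a_j=a_j(A)$ and $a_j^+=a_j(A_+)$.

### A.1 The Potential $W$

We use one geometric fact twice. If $z$ lies in a subspace $Z$ and a unit vector $v$ has distance at least $d$ from $Z$, then

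$$\|z+tv\|\ge d\|z\|\quad\text{for all }t\in\mathbb R.\tag{20}$$

Indeed, $\|z+tv\|^2\ge\|z\|^2-(v^\top z)^2$ and $(v^\top z)^2\le(1-d^2)\|z\|^2$.

Let $m$ be the number of singular values of $A$ that are at most $ce/2$. Since $a_n\ge e$, we have $m<n$. Since $A_+u=0$, we have $a_1^+=0$.

**The small singular values.** Fix $1\le j\le m$, and let $V$ be spanned by orthonormal eigenvectors of $A$ belonging to $a_1,\dots,a_j$. Write $u=u'+u''$ with $u'\in V$ and $u''\perp V$. Both $V$ and $V^\perp$ are invariant under $A$, so $\|Au''\|\le e$ and

$$ce\le|u'^\top Au'|+|u''^\top Au''|\le ce/2+e\|u''\|.$$

Thus $u$ has distance at least $c/2$ from $V$.

Let $z\in V$. The vector $A_+z$ lies in $u^\perp$ and differs from $Az$ by a multiple of $Au/e$. This unit vector has distance at least $c$ from $u^\perp$. Two applications of (20) give

$$\|A_+(z+tu)\|=\|A_+z\|\le\frac{\|Az\|}c\le\frac{a_j}c\|z\|\le\frac{2a_j}{c^2}\|z+tu\|.$$

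The space $V+\mathbb Ru$ has dimension $j+1$. By the Courant–Fischer theorem, $a_{j+1}^+\le2a_j/c^2$.

**The large singular values.** We have $\|A_+-A\|\le e/c\le2a_{m+1}/c^2$. Hence $a_j^+\le a_j+2a_{m+1}/c^2$ for $j\ge m+2$.

Combining the two cases and using $2\theta/c^2=2/3$, we obtain

$$W(A_+)\le\frac23\sum_{j\le m}\theta^{j-1}a_j+\frac2{3(1-\theta)}\theta^ma_{m+1}+\sum_{j\ge m+2}\theta^{j-1}a_j\le W(A).\qquad∎$$

### A.2 The Potential $\Phi$

For $\tau>0$, let $R=(A+\mathrm i\tau I)^{-1}$. Then $\|R\|\le1/\tau$, $\|AR\|\le1$ and $A-ARA=\mathrm i\tau AR$. Therefore

$$\chi(\tau):=\frac{\Psi_\tau(A_+)}{\Psi_\tau(A)}=\Big|1-\frac{u^\top ARAu}{u^\top Au}\Big|=\frac{\tau|u^\top ARu|}{|u^\top Au|}.$$

The middle expression is at most $1+e/(c\tau)$, and the last is at most $\tau/(ce)$. Using the first bound for $\tau\ge e$ and the second for $\tau<e$, we get

$$\ln\chi(\tau)\le\ln\Big(1+\frac e{c\tau}\Big)+2\min\Big\{0,\ln\frac\tau e\Big\}.\tag{21}$$

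For $a\ge0$ and $0<p<1$, integration by parts and Euler's beta integral give

$$\int_0^\infty\ln\Big(1+\frac a\tau\Big)\tau^{p-1}d\tau=\frac{\pi a^p}{p\sin\pi p},\qquad\int_0^\infty\frac12\ln\Big(1+\frac{a^2}{\tau^2}\Big)\tau^{p-1}d\tau=\frac{\pi a^p}{2p\sin(\pi p/2)}.$$

We have $\ln\chi(\tau)=\frac12\sum_j\big[\ln(1+(a_j^+/\tau)^2)-\ln(1+(a_j/\tau)^2)\big]$. Integrating (21) against $\tau^{p-1}d\tau$ therefore yields

$$\frac{\pi\,(\Phi(A_+)-\Phi(A))}{2p\sin(\pi p/2)}\le\frac{\pi(e/c)^p}{p\sin\pi p}-\frac{2e^p}{p^2}.$$

Put $\phi=\pi p/2\le\pi/8$, and recall that $c^{-p}\le4/3$. Then

$$\Phi(A_+)-\Phi(A)\le\Big(\frac{c^{-p}}{\cos\phi}-\frac{2\sin\phi}\phi\Big)e^p\le(1.444-1.948)\,e^p\le-\frac12e^p.\qquad∎$$

## Appendix B Proofs in Section 4

We prove Theorem 2 by prescribing values and gradients at the evaluation points and then interpolating, as is customary for trust-region lower bounds (see [7]). Here the estimators must also obey (3). Each cycle has five iterations: two rejected steps enlarge the estimator, and three skipped iterations restore the radius at little cost.

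**The data.** Let $v_0,u_0$ be the first two coordinate vectors, and let $N_0=50/c\ge100$. Define

$$t_j=\frac{(-1)^j}{\sqrt{N_j(N_j+1)}},\quad v_{j+1}=\frac{v_j+t_ju_j}{\sqrt{1+t_j^2}},\quad u_{j+1}=\frac{u_j-t_jv_j}{\sqrt{1+t_j^2}},\quad N_{j+1}=N_j+1+\frac1{N_j}.$$

Each pair $(v_j,u_j)$ is orthonormal. The rotation angles alternate in sign and decrease in size, so $\|u_j-u_0\|\le1/N_0$. With $z_j=(-1)^jv_j+\sqrt{1+1/N_j}\,u_j$, direct expansion gives

$$N_jv_jv_j^\top-u_ju_j^\top+z_jz_j^\top=N_{j+1}v_{j+1}v_{j+1}^\top.\tag{22}$$

The gradient at the iterates of cycle $j$ will be

$$h_j=-(-1)^j\varepsilon_jv_{j+1}-\beta_ju_{j+1},\qquad\beta_j=\frac{\min\{\varepsilon_j,\varepsilon_{j+1}\}^2}{N_j}.$$

It satisfies $\varepsilon_j\le\|h_j\|\le2\varepsilon_j$, $h_j^\top u_j<0$ and $h_j^\top u_{j+1}<0$. We will realize the following cycle.

| $k$ | $B_k$ | $\Delta_k$ | $\rho_k$ | Update |
|---|---|---|---|---|
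| $5j$ | $N_jv_jv_j^\top$ | 4 | 0 | subtract $u_ju_j^\top$ |
| $5j+1$ | $N_jv_jv_j^\top-u_ju_j^\top$ | 2 | 0 | add $z_jz_j^\top$ |
| $5j+2$ | $N_{j+1}v_{j+1}v_{j+1}^\top$ | 1 | 1 | skipped |
| $5j+3$ | $N_{j+1}v_{j+1}v_{j+1}^\top$ | 2 | 1/2 | skipped |
| $5j+4$ | $N_{j+1}v_{j+1}v_{j+1}^\top$ | 2 | 1 | skipped |

We set $f(x_0)=0$ and $g_0=h_0$. At each trial point we prescribe the value $f(x_k)-\rho_kP_k$.

**The steps.** In each row, $B_k=Nvv^\top-buu^\top$, where $(v,u)$ is one of the frames above, $N\ge N_0$, $b\in\{0,1\}$ and $g_k^\top u<0$. By (4),

$$\lambda_k\ge b\qquad\text{and}\qquad(\lambda_k-b)\,u^\top s_k=-g_k^\top u>0.$$

Hence $\lambda_k>b$. The step is therefore unique, lies in the plane of $v_0$ and $u_0$, and satisfies $\|s_k\|=\Delta_k$ and $u^\top s_k>0$. The radii then follow the table. Also,

$$|v^\top s_k|\le\frac{|v^\top g_k|}N\le\frac2{N_0},\qquad\|s_k-\Delta_ku_0\|\le2|v^\top s_k|+\frac{\Delta_k}{N_0}\le0.08.\tag{23}$$

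**The two updates.** At the two rejected points, prescribe the gradient $g_k+B_ks_k+r_k$, where

$$r_{5j}=-(u_j^\top s_{5j})u_j,\qquad r_{5j+1}=(z_j^\top s_{5j+1})z_j.$$

By (23), the ratio $|r_k^\top s_k|/(\|r_k\|\|s_k\|)$ is at least $0.99$ in the first case and at least $1.96/(2\cdot1.42)>1/2$ in the second. Both iterations pass (2), and (3) and (22) give the estimators in the table. The two prescribed gradients have norm at most $11$.

**The three skipped iterations.** At the accepted points, prescribe $g_{k+1}=h_l$, where $l=j$ for $k=5j+2,5j+3$ and $l=j+1$ for $k=5j+4$. By (4), $r_k=h_l+\lambda_ks_k$.

Since $\lambda_ku_{j+1}^\top s_k=\beta_j$ and $u_{j+1}^\top s_k\ge\Delta_k/2$, we have $\lambda_k\Delta_k\le2\beta_j\le2\varepsilon_l/N_0$. We also have $|h_l^\top u_{j+1}|\le2\varepsilon_l/N_0$. With (23) and $\Delta_k\ge1$, this gives

$$\frac{|r_k^\top s_k|}{\|s_k\|}\le|h_l^\top u_{j+1}|+\|h_l\|\frac{|v_{j+1}^\top s_k|}{\Delta_k}+\lambda_k\Delta_k\le\frac{8\varepsilon_l}{N_0},\qquad\|r_k\|\ge\frac{\varepsilon_l}2.$$

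Since $16/N_0<c$, test (2) fails, as required.

By (5), each of these iterations has

$$P_k\le\frac{\varepsilon_j^2}{2N_{j+1}}+4\beta_j\le\frac{5\varepsilon_j^2}{N_j}.$$

As $N_j\ge j+100$, the total decrease is at most $15$. All prescribed values thus lie in $[-15,0]$, and $\|B_k\|\ge N_j\ge k/5$ throughout cycle $j$.

**The interpolation.** By (23), the five trial points of cycle $j$ have $u_0$-coordinates $4,2,1,3,5$ relative to $x_{5j}$, with errors at most $0.08,0.08,0.08,0.16,0.24$, respectively. The last of these points is $x_{5j+5}$. Hence $x_0$ and all the trial points are at mutual distance greater than $1/2$.

Let $\varphi$ be a fixed smooth function that equals one near the origin and vanishes outside the ball of radius $1/4$. If $f_z$ and $g_z$ denote the data prescribed at the point $z$, define

$$f(x)=\sum_z\varphi(x-z)\big(f_z+g_z^\top(x-z)\big).$$

The supports are disjoint, $|f_z|\le15$ and $\|g_z\|\le11$. So $f$ interpolates the data and has the asserted bounds. By induction on $k$, Algorithm 1 follows the table. ∎
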